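\documentclass[aps,prl,a4paper,amsmath,amssymb,twocolumn]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{Classification of transparent clusters and complete delocalization\\ in disordered lattices of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine every finite tight-binding cluster that transmits perfectly at all energies between uniform leads. Apart from decoupled compact states, the Hamiltonian must equal $U+U^\dagger$, where $U$ is a one-way quantum walk. Transparent clusters with $N$ sites and $m$ channels are therefore labeled by unitary matrices of size $N+m$. The critical diamond recently studied in photonic lattices is one member of this family. With suitably detuned arms, a diamond stays transparent at any magnetic flux, and second-order couplings can also be compensated exactly. Networks of transparent clusters without compact states have a purely absolutely continuous spectrum, in any dimension and for every arrangement. If the clusters are drawn independently from any common distribution, every wave packet escapes ballistically. These networks include two-dimensional lattices with real couplings that no local change of basis turns into a periodic lattice or into decoupled chains.
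\end{abstract}
\maketitle

Waves cross a periodic lattice freely, whereas repeated scattering in a random one can stop them altogether. This effect, Anderson localization (AL)~\cite{Anderson}, is expected at arbitrarily weak disorder in one dimension and, for real Hamiltonians, in two~\cite{Abrahams}. It has been imaged in waveguide arrays in both cases~\cite{Schwartz,Lahini}. Interference can also trap a wave without any disorder, as in the Aharonov-Bohm (AB) cages formed by plaquettes with flux $\pi$~\cite{Vidal}.

Correlations among the lattice parameters provide exceptions to AL. The random-dimer model has extended states at isolated energies~\cite{Dunlap}. Pal, Maiti, and Chakrabarti found random chains of diamonds or triangles that are transparent over the whole band~\cite{PMC,PC}, and Pal and Vicencio have observed this effect in a photonic diamond-dot (DD) chain~\cite{PV}. Novotny's ``quantum dragons'' are large disordered clusters that transmit perfectly because a change of basis reveals a clean wire inside them~\cite{Novotny}. Longhi showed that binary antisymmetric detunings open an AB cage~\cite{Longhi}. Perfect two-lead transmission has also been analyzed with graph polynomials~\cite{Gerrard}. In higher dimensions, potentials with a product structure support extended states alongside localized ones~\cite{RCR}. We know of no work that finds \emph{all} clusters that are transparent over the band. The DD chain itself has three limitations: it is one dimensional, a flux destroys its transparency, and every plaquette still traps one antisymmetric state. Once these states are set aside, what remains is exactly the clean chain.

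Here we give a necessary and sufficient condition for whole-band transparency, for any finite cluster and any number of channels, and we use it to remove all three limitations. Several of our tools are classical. Hamiltonians of the form $U+U^\dagger$ go back to Feynman's clock~\cite{Feynman}. One-way unitary networks describe directed waves and chiral metals~\cite{SKR,CD}, and a net flow is known to produce absolutely continuous spectrum in quantum walks~\cite{ABJ}. We also use the recursion method~\cite{Haydock} and the theory of lossless linear systems and wandering subspaces~\cite{Nagy,Agler}. The central new step is that transparency of a static Hermitian cluster \emph{forces} the one-way structure. All results are analytical, and full proofs are in the Supplemental Material below.

We set the lead hopping to $t=1$ and the lead site energy to zero. The left lead consists of $m$ uniform chains with amplitudes $\psi_n\in\mathbb C^m$, $n\le0$. The right lead is the same with $n\ge1$. We call the sites $n=0$ inputs and the sites $n=1$ outputs. They are joined by a cluster with $N\ge0$ interior sites and amplitudes $\phi\in\mathbb C^N$:
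\begin{equation}
\begin{aligned}
E\psi_n&=\psi_{n-1}+\psi_{n+1}\qquad(n\ne0,1),\\
E\psi_0&=\psi_{-1}+A^\dagger\psi_1+B^\dagger\phi,\\
E\phi&=B\psi_0+h\phi+C^\dagger\psi_1,\\
E\psi_1&=\psi_2+A\psi_0+C\phi .
\end{aligned}
\label{model}
\end{equation}
The matrices $A,B,C$ and $h=h^\dagger$ are arbitrary. Every finite Hermitian scatterer takes this form when the perturbed lead sites are counted as interior. An eigenvector of $h$ annihilated by $B^\dagger$ and $C$ is a compact \emph{dark state}. Dark states decouple exactly and can be discarded without changing the scattering. We call a cluster \emph{bright} if it has none, and a matrix \emph{stable} if all its eigenvalues satisfy $|\lambda|<1$. Our main result is the following.

\medskip\noindent
(I) \emph{For a bright cluster, these statements are equivalent: (i) the reflection matrix for waves from the left vanishes at infinitely many energies in $(-2,2)$; (ii) it vanishes at all of them; (iii) there is a matrix $D$ such that}
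\begin{equation}
h=D+D^\dagger\quad\text{and}\quad
V=\begin{pmatrix}A&C\\B&D\end{pmatrix}\ \text{is unitary}.
\label{criterion}
\end{equation}
\emph{The matrix $D$ is unique and stable, and it is real for a real cluster. Conversely, every unitary $V$ with a stable block $D$ defines a bright transparent cluster.}
\medskip

To interpret Eq.~\eqref{criterion}, let $U$ move each lead amplitude one site to the right, except that the pair $(\psi_0,\phi)$ is sent by $V$ to the outputs and the interior. Then $U$ is unitary and $H=U+U^\dagger$. Waves move both ways under $H$, but they are eigenmodes of a walk that never steps back. At $E=2\cos\theta$, with $z=e^{i\theta}$ and $0<\theta<\pi$, the transmission matrix is
\begin{equation}
\mathsf T(z)=A+C(z-D)^{-1}B .
\label{T}
\end{equation}
Bright transparent clusters thus form an open subset of ${\rm U}(N+m)$, or of ${\rm O}(N+m)$ for real couplings. Clusters that hide a uniform wire, such as the diamond of Ref.~\cite{PV}, have nilpotent $D$ and $\mathsf T\propto z^{-N}$. The quarter-flux triangles of Refs.~\cite{PMC,PC} have $N=m=1$ and imaginary $D$.

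We first apply (I) to the plaquette of Ref.~\cite{PV}, which has four couplings of modulus $\Delta>0$ and a flux $\Phi\in[0,2\pi)$. We allow energies $\varepsilon_u$ and $\varepsilon_d$ on its upper and lower sites. The plaquette is transparent over the band \emph{if and only if}
\begin{equation}
\Delta=1/\sqrt2,\qquad \varepsilon_u=-\varepsilon_d=\pm\sin(\Phi/2).
\label{flux}
\end{equation}
The case $\Phi=0$ is the condition of Refs.~\cite{PMC,PV}, and $\Phi=\pi$ is the point at which the gaps of Longhi's chain close~\cite{Longhi}. Equation~\eqref{flux} joins them by a continuous family, so each plaquette of a chain may carry its own random flux. For $\Phi\ne0$ the plaquette has no dark state.

The criterion also handles the second-order couplings that arise in small plaquettes~\cite{PV}. Take $\Phi=0$, real couplings $\kappa$ and $\kappa'$ across the horizontal and vertical diagonals, and $\varepsilon_u=\varepsilon_d=\varepsilon$. Transparency then holds if and only if
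\begin{equation}
2\Delta^2+\kappa^2=1,\qquad \varepsilon=-2\kappa-\kappa' .
\label{second}
\end{equation}
For $\kappa,\kappa'>0$, no plaquette size gives exact transparency with identical waveguides. One common detuning of the two arms restores it.

Next, we assemble infinite lattices in any dimension $d$. We put one site of zero energy, a dot, on each edge of $\mathbb Z^d$. At each vertex $x$ we put any bright transparent cluster $V_x$ with $m=d$. Its inputs are the dots between $x-\hat e_j$ and $x$, and its outputs are the dots between $x$ and $x+\hat e_j$, for $j=1,\dots,d$. The sizes $N_x$ are bounded. The Hamiltonian $H$ consists of the couplings $A_x,B_x,C_x,h_x$, so it is Hermitian and of finite range. For $d=1$, plain bonds ($N=0$, $A=1$) and the diamonds of Eq.~\eqref{flux} with $\Phi\neq0$ give DD chains with arbitrary fluxes.

\medskip\noindent
(II) \emph{For every $d$ and every arrangement of clusters, the spectrum of $H$ is $[-2,2]$ and is purely absolutely continuous. In particular, there is no localized eigenstate. Every finite set of clusters, with leads attached to its free dots, is transparent over the band.}
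\medskip

The density of states is also exact. Call the interior and the outputs of cluster $x$ its \emph{cell}, and let $\lambda_j$ be the eigenvalues of $D_x$. Whatever the other clusters are, this cell contributes
\begin{equation}
\begin{aligned}
\nu_x(E)&=\frac{\rho_x(\theta)+\rho_x(-\theta)}{2\pi\sqrt{4-E^2}},\\
\rho_x(\theta)&=d+\sum_{j=1}^{N_x}\frac{1-|\lambda_j|^2}{|e^{i\theta}-\lambda_j|^2}.
\end{aligned}
\label{dos}
\end{equation}
For example, let a fraction $p$ of the links of a chain be diamonds obeying Eq.~\eqref{flux}, with uniformly random flux. The disorder average is
\begin{equation}
\overline{\nu}(E)=\frac1{\pi\sqrt{4-E^2}}+\frac{p}{\pi\sqrt{|E|(2-|E|)}} .
\label{dosflux}
\end{equation}
The delta peak of trapped states in the zero-flux chain has become an integrable singularity made of extended states.

We now turn to the dynamics. Let layer $\ell$ consist of the cells with $x_1+\dots+x_d=\ell$. For a normalized state $\Psi$, let $P(v,s)$ be the weight of $e^{-isH}\Psi$ in the layers $|\ell|\le vs$. Here $s$ is the time, or the propagation distance in a waveguide array. We consider three settings, each with a dwell-time constant $\tau$:

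(a) $d=1$ and any arrangement, with $\tau=1+\max_xN_x$;

(b) any $d$ and any arrangement of finitely many cluster types, with $\tau=1+\max_{x,\theta}\|(e^{i\theta}-D_x)^{-1}B_x\|^2$;

(c) any $d$ and independent, identically distributed (i.i.d.) clusters, with $\tau=1+\overline N$ and $P$ averaged over the disorder.

\medskip\noindent
(III) \emph{In each setting, every initial state escapes ballistically: $\lim_{v\to0}\limsup_{s\to\infty}P(v,s)=0$. For the excitation of a single dot,}
\begin{equation}
\limsup_{s\to\infty}P(v,s)\le\sqrt{32\,\tau v}.
\label{ballistic}
\end{equation}

\noindent
No fraction of the light is left behind or moves diffusively along the layer axis, and no time average is needed.

One may ask whether these lattices are clean ones in disguise, as the zero-flux DD chain is. Call two Hamiltonians \emph{locally equivalent} if they are related by a unitary of finite range and a relabeling of sites that keeps bounded distances bounded in both directions.

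\medskip\noindent
(IV) \emph{Let the clusters be i.i.d. If ${\rm Re}\tr D_x^n/(N_x+d)$ is not almost surely constant for some $n\ge1$, then almost surely $H$ is not locally equivalent to a periodic Hamiltonian. This applies when $N=1$ and $V_x$ is Haar distributed on ${\rm SO}(d+1)$ or ${\rm U}(d+1)$. In that case, for $d\ge2$, almost surely $H$ is also not locally equivalent to a Hamiltonian in which $n$ hops from any site reach only $O(n^{d'})$ sites with $d'<d$.}
\medskip

The last statement excludes decoupled chains, however they wind through the lattice. Choosing $V_x\in{\rm SO}(3)$ therefore gives a truly two-dimensional lattice with real couplings, strong and independent disorder from cluster to cluster, and no localized state. Its transport is anisotropic. The mean stationary intensity emitted by a dot follows a simple directed random walk, so its width after $\ell$ layers grows as $\sqrt\ell$, as for the directed waves of Ref.~\cite{SKR}.

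To conclude, whole-band transparency between uniform leads has a single origin, the unitarity condition~\eqref{criterion}. This condition extends complete delocalization to arbitrary fluxes, to lattices with no trapped states, and to every dimension. It constrains the parameters within each cluster but requires no correlation between clusters. We do not claim that delocalization survives generic violations of it, and the classification does not cover multiband leads such as the two-band host of Ref.~\cite{PC}. Equations~\eqref{flux} and~\eqref{second} can be tested by detuning two waveguides per plaquette.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Abrahams} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. \textbf{42}, 673 (1979).
\bibitem{Schwartz} T. Schwartz, G. Bartal, S. Fishman, and M. Segev, Nature \textbf{446}, 52 (2007).
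\bibitem{Lahini} Y. Lahini \emph{et al.}, Phys. Rev. Lett. \textbf{100}, 013906 (2008).
\bibitem{Vidal} J. Vidal, R. Mosseri, and B. Dou\c{c}ot, Phys. Rev. Lett. \textbf{81}, 5888 (1998).
\bibitem{Dunlap} D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. \textbf{65}, 88 (1990).
\bibitem{PMC} B. Pal, S. K. Maiti, and A. Chakrabarti, Europhys. Lett. \textbf{102}, 17004 (2013).
\bibitem{PC} B. Pal and A. Chakrabarti, Phys. Lett. A \textbf{378}, 2782 (2014).
\bibitem{PV} B. Pal and R. A. Vicencio, arXiv:2606.19436.
\bibitem{Novotny} M. A. Novotny, Phys. Rev. B \textbf{90}, 165103 (2014); see also arXiv:1502.07814 and arXiv:1711.05827.
\bibitem{Longhi} S. Longhi, Opt. Lett. \textbf{46}, 2872 (2021).
\bibitem{Gerrard} A. J. Gerrard, R. Asaka, and K. Sakai, arXiv:2605.14640.
\bibitem{RCR} A. Rodriguez, A. Chakrabarti, and R. A. R\"omer, Phys. Rev. B \textbf{86}, 085119 (2012).
\bibitem{Feynman} R. P. Feynman, Found. Phys. \textbf{16}, 507 (1986).
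\bibitem{SKR} L. Saul, M. Kardar, and N. Read, Phys. Rev. A \textbf{45}, 8859 (1992).
\bibitem{CD} J. T. Chalker and A. Dohmen, Phys. Rev. Lett. \textbf{75}, 4496 (1995).
\bibitem{ABJ} J. Asch, O. Bourget, and A. Joye, arXiv:1906.08181.
\bibitem{Haydock} R. Haydock, V. Heine, and M. J. Kelly, J. Phys. C \textbf{5}, 2845 (1972).
\bibitem{Nagy} B. Sz.-Nagy and C. Foia\c{s}, \emph{Harmonic Analysis of Operators on Hilbert Space} (North-Holland, 1970).
\bibitem{Agler} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces} (American Mathematical Society, 2002).
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

\section*{A. Properties of a unitary cluster}

Let $V$ be unitary, with blocks as in Eq.~\eqref{criterion}. Let $U$ be a unitary of finite range that maps the inputs and interior of the cluster to its outputs and interior by $V$. We use three standard facts~\cite{Nagy}.

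\emph{Unimodular eigenvalues.} The block $D$ is a contraction. If $D\phi=\lambda\phi$ with $|\lambda|=1$, norm conservation gives $C\phi=0$, so $V(0,\phi)=(0,\lambda\phi)$. Applying $V^\dagger$, we obtain
\begin{equation}
C\phi=0,\qquad B^\dagger\phi=0,\qquad D^\dagger\phi=\bar\lambda\phi .
\label{unimod}
\end{equation}

\emph{Expansion of interior states.} Let $D$ be stable. For an interior state $\phi$ we have $U^\dagger\phi=B^\dagger\phi+D^\dagger\phi$ and $U\phi=C\phi+D\phi$, where $B^\dagger\phi$ sits on the inputs and $C\phi$ on the outputs. Iterating and using $D^n\to0$ gives
\begin{equation}
\phi=\sum_{n\ge0}U^{n+1}B^\dagger D^{\dagger n}\phi=\sum_{n\ge0}U^{-n-1}CD^n\phi .
\label{expand}
\end{equation}

\emph{Stationary waves.} Let $D$ be stable and $z=e^{i\theta}$. For input amplitudes $a$ and output amplitudes $b$, the equation $U\Psi=z\Psi$ reads $V(a,\phi)=z(b,\phi)$ on the cluster. Its solution is
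\begin{equation}
\phi=G(\theta)a,\qquad G(\theta)=(z-D)^{-1}B,\qquad b=z^{-1}\mathsf T(z)a,\qquad |b|=|a| .
\label{stat}
\end{equation}
The last equality follows from the unitarity of $V$. Parseval's identity and $BB^\dagger=1-DD^\dagger$ give
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\,\tr GG^\dagger=\sum_{n\ge0}\tr D^n(1-DD^\dagger)D^{\dagger n}=N .
\label{sumrule}
\end{equation}

\section*{B. The transparency criterion: proof of (I)}

For $n\le0$, let $e_n$ be the isometry that places a vector of $\mathbb C^m$ at position $n$ of the left lead. Suppose that $U$ is the walk built from a unitary $V$ with stable $D$. Then
\begin{equation}
\text{the columns of }U^ne_0,\ n\in\mathbb Z,\ \text{form an orthonormal basis.}
\label{basis}
\end{equation}
They are orthonormal because $U^ne_0=e_n$ for $n\le0$. Their closed span is invariant under $U$. It contains the left lead, and it contains the interior by Eq.~\eqref{expand}. Applying $U$ repeatedly shows that it contains the right lead.

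\emph{(iii) implies (ii).} By Eq.~\eqref{unimod}, an eigenvector of $D$ with $|\lambda|=1$ would be dark, so $D$ is stable. Comparing matrix elements with Eq.~\eqref{model} gives $H=U+U^\dagger$. For $a\in\mathbb C^m$, set $\psi_n=z^{-n}a$ for $n\le0$, $\phi=Ga$, and $\psi_n=z^{-n}\mathsf Ta$ for $n\ge1$. By Eq.~\eqref{stat}, this wave solves $U\Psi=z\Psi$. Since $U$ has finite range, $U^\dagger U=1$ holds on arbitrary sequences, and so $H\Psi=(z+z^{-1})\Psi$. For $0<\theta<\pi$ the wave moves to the right and has no reflected part. This also proves Eq.~\eqref{T}. Clearly (ii) implies (i).

\emph{(i) implies (iii).} We continue the left lead into the system by the recursion $e_{n+1}=He_n-e_{n-1}$ for $n\ge0$. Then
\begin{equation}
He_n=e_{n+1}+e_{n-1}\qquad\text{for all }n\in\mathbb Z .
\label{rec}
\end{equation}

\emph{Step 1: the $e_n$ are orthonormal.} Put $E=z+z^{-1}$. Let $H_c$ be the restriction of $H$ to the inputs, outputs, and interior, and let $Q$ project on the inputs and outputs. A scattering solution has $\psi_n=z^{-n}+z^nr$ on the left, with reflection matrix $r$, and $\psi_n\propto z^{-n}$ on the right. Hence $\psi_{-1}=(z-z^{-1})+z^{-1}\psi_0$ and $\psi_2=z^{-1}\psi_1$. Substitution in Eq.~\eqref{model} gives, for all but finitely many $z$,
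\begin{equation}
1+r=(z-z^{-1})\,g(z),\qquad g(z)=e_0^\dagger\,(E-H_c-z^{-1}Q)^{-1}e_0 .
\end{equation}
The function $g$ is rational, so (i) forces $g(z)=(z-z^{-1})^{-1}$ identically. This is its value for $m$ clean chains.

For large $|z|$, a half-infinite lead has surface Green's function $z^{-1}$. The blocks $g_{nn'}=e_n^\dagger(E-H)^{-1}e_{n'}$ are therefore
\[
g_{00}=g,\qquad g_{-1,0}=g_{0,-1}=z^{-1}g,\qquad g_{-1,-1}=z^{-1}+z^{-2}g .
\]
Expanding in $1/E$, all moments $e_n^\dagger H^ke_{n'}$ with $n,n'\in\{-1,0\}$ take their clean values. By Eq.~\eqref{rec}, $e_n=p_n(H)e_0+q_n(H)e_{-1}$, with real polynomials that do not depend on the cluster. All overlaps thus take their clean values, $e_n^\dagger e_{n'}=\delta_{nn'}$. In particular, $e_n$ vanishes on the left lead for $n\ge1$.

\emph{Step 2: the $e_n$ move outward in the right lead.} Let $\beta_n(j)$ be the block of $e_n$ at position $j\ge1$. Equation~\eqref{rec} at position $j+1$ reads
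\[
\beta_{n+1}(j+1)-\beta_n(j)=\beta_n(j+2)-\beta_{n-1}(j+1).
\]
The right side is the left side with $(n,j)$ replaced by $(n-1,j+1)$. We iterate until $n\le-1$, where both terms vanish. Hence $\beta_{n+1}(j+1)=\beta_n(j)$ for all $n$ and all $j\ge1$.

\emph{Step 3: construction of $V$.} This step is a ``lurking isometry'' argument~\cite{Agler}. For $n\ge0$, let $X_n$ be the part of $e_n$ on the inputs and interior, and let $Y_n$ be the part of $e_{n+1}$ on the outputs and interior. By Steps 1 and 2, the rest of $e_{n+1}$ is the rest of $e_n$ translated by one site. Orthonormality then gives
\[
X_n^\dagger X_{n'}=Y_n^\dagger Y_{n'}\qquad(n,n'\ge0).
\]
So $X_na\mapsto Y_na$ extends to a well-defined linear isometry $V$. Let $K\subset\mathbb C^N$ be spanned by the interior parts of the columns of all $e_n$. Since $X_0=(1,0)$ and $X_n$ is purely interior for $n\ge1$, the domain of $V$ is $\mathbb C^m\oplus K$. Its range lies in $\mathbb C^m\oplus K$, which has the same finite dimension, so $V$ is unitary. The walk $U$ built from $V$ acts on the space $\mathcal H_K$ of the leads and $K$. By Step 2, $Ue_n=e_{n+1}$ for all $n$.

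\emph{Step 4: $K$ is the whole interior.} Let $D$ be the block of $V$ from $K$ to $K$. The interior part of $e_1$ is $B$, so that of $e_n$ is $D^{n-1}B$. By Eq.~\eqref{unimod}, an eigenvector of $D$ with $|\lambda|=1$ would be orthogonal to the columns of every $D^{n-1}B$. These span $K$, so $D$ is stable. By Eq.~\eqref{basis}, the $e_n$ span $\mathcal H_K$. Equation~\eqref{rec} then shows that $\mathcal H_K$ is invariant under $H$ and that $H=U+U^\dagger$ on it. Its orthogonal complement is an $H$-invariant subspace of the interior, so it is spanned by dark states. The cluster is bright, and hence $K=\mathbb C^N$. Comparing the matrix elements of $H=U+U^\dagger$ with Eq.~\eqref{model} gives Eq.~\eqref{criterion}.

\emph{Remaining statements.} For any $D$ obeying Eq.~\eqref{criterion}, the vectors $U^ne_0$ satisfy the recursion~\eqref{rec} and are thus determined by $H$. By Eq.~\eqref{basis} they determine $U$, so $D$ is unique. For a real cluster $\bar D$ is also a solution, so $D$ is real. Finally, let $V$ be any unitary with stable $D$. By Eq.~\eqref{basis}, $U+U^\dagger$ is unitarily equivalent to $m$ clean chains and has no eigenvector. The cluster is therefore bright, and it is transparent by (iii). \hfill$\square$

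\section*{C. Diamond plaquettes}

For Eq.~\eqref{flux} we have $A=0$, $B=\Delta(1,1)^T$, $C=\Delta(e^{i\Phi/2},e^{-i\Phi/2})$, and $h={\rm diag}(\varepsilon_u,\varepsilon_d)$. A dark state must be proportional to $(1,-1)^T$, and it exists exactly when $\Phi=0$ and $\varepsilon_u=\varepsilon_d$. In all other cases we apply (I) directly. The matrix $V$ is unitary exactly when $2\Delta^2=1$ and $D$ maps a unit vector of $\ker C$ to a unit vector orthogonal to $B$, while annihilating $C^\dagger$. This means that, for some phase $\chi$,
\begin{equation}
D=\frac{e^{i\chi}}2\begin{pmatrix}e^{i\Phi/2}&-e^{-i\Phi/2}\\-e^{i\Phi/2}&e^{-i\Phi/2}\end{pmatrix},\qquad
D+D^\dagger=\begin{pmatrix}\cos(\chi+\Phi/2)&-e^{-i\Phi/2}\cos\chi\\-e^{i\Phi/2}\cos\chi&\cos(\chi-\Phi/2)\end{pmatrix}.
\end{equation}
A diagonal $h$ requires $\chi=\mp\pi/2$, which gives Eq.~\eqref{flux}. The eigenvalues of $D$ are then $0$ and $\mp i\cos(\Phi/2)$.

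For Eq.~\eqref{second} we discard the dark state $(1,-1)^T$. The symmetric state forms a bright cluster with $N=1$, $A=\kappa$, $B=C=\sqrt2\Delta$, and $h=\varepsilon+\kappa'$. Unitarity of $V$ means $\kappa^2+2\Delta^2=1$ and $D=-\kappa$, and $h=2D$ gives Eq.~\eqref{second}. Setting $\kappa=\kappa'=0$ settles the remaining case of Eq.~\eqref{flux}.

Equation~\eqref{flux} can be checked by the decimation used in Ref.~\cite{PV}. For $\Delta=1/\sqrt2$ and $\varepsilon_u=-\varepsilon_d=\varepsilon$, eliminating the arms leaves a dimer with site energy $\sigma=E/(E^2-\varepsilon^2)$ and hopping $\xi=[E\cos(\Phi/2)+i\varepsilon\sin(\Phi/2)]/(E^2-\varepsilon^2)$. The dimer is reflectionless when $(z-\sigma)(z^{-1}-\sigma)=|\xi|^2$, and indeed
\[
1-E\sigma+\sigma^2-|\xi|^2=\frac{\sin^2(\Phi/2)-\varepsilon^2}{E^2-\varepsilon^2}.
\]

\section*{D. Spectrum and density of states: proof of (II)}

Each dot is an input of exactly one cluster and an output of exactly one cluster. Hence $U=\bigoplus_xV_x$ is unitary, and $H=U+U^\dagger$. The walk maps the dots of layer $\ell$ into layer $\ell+1$, and the interior sites of layer $\ell$ into layer $\ell$.

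Let $\mathcal L_\ell$ and $\mathcal I_\ell$ be the spaces of dot states and interior states of layer $\ell$. For $n\ge1$, the space $U^n\mathcal L_\ell$ lies in higher layers. The spaces $U^n\mathcal L_\ell$, $n\in\mathbb Z$, are therefore mutually orthogonal. Let $\mathcal M_\ell$ be their direct sum. By Eq.~\eqref{expand}, $\mathcal I_{\ell+1}$ lies in both $\mathcal M_\ell$ and $\mathcal M_{\ell+1}$. Together with
\[
U(\mathcal L_\ell\oplus\mathcal I_{\ell+1})=\mathcal L_{\ell+1}\oplus\mathcal I_{\ell+1},
\]
this gives $\mathcal M_\ell=\mathcal M_{\ell+1}$. The common space contains every site. Thus
\begin{equation}
\{U^n\delta:\ n\in\mathbb Z,\ \delta\text{ a dot of layer }0\}\ \text{is an orthonormal basis.}
\label{netbasis}
\end{equation}
In this generally nonlocal basis, $H$ is a direct sum of uniform chains. Its spectrum is therefore $[-2,2]$ and is purely absolutely continuous.

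For a finite set of clusters, count the shared dots as interior sites. Then $\bigoplus_xV_x$ is a unitary of the form~\eqref{criterion}. Its interior block is block triangular, with diagonal blocks $D_x$ and zeros, so it is stable. The set is transparent by (I). \hfill$\square$

Let $\chi_x$ project on cell $x$. Amplitude that leaves the interior under $U$ never returns, and no dot is visited twice. Hence
\begin{equation}
\tr\chi_x=N_x+d,\qquad \tr(\chi_xU^n)=\tr D_x^n\quad(n\ge1).
\label{moments}
\end{equation}
These are the moments $\int e^{in\theta}\rho_x(\theta)\,d\theta/2\pi$, and the substitution $E=2\cos\theta$ gives Eq.~\eqref{dos}.

For a diamond with eigenvalues $0$ and $\lambda=\mp i\cos(\Phi/2)$, we have $\rho_x=1+2\,{\rm Re}\,(1-\lambda e^{-i\theta})^{-1}$. We average with the identity $\pi^{-1}\int_0^\pi(1-w\cos\alpha)^{-1}d\alpha=(1-w^2)^{-1/2}$. For $E\neq0$ this gives
\[
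\overline\rho=1+2\,{\rm Re}\,(1+e^{-2i\theta})^{-1/2}=1+\sqrt{1+2/|E|}.
\]
A plain bond has $\rho_x=1$, and Eq.~\eqref{dosflux} follows.

\section*{E. Ballistic transport: proof of (III)}

Let $\delta$ be a dot, which we may take in layer $0$. In setting (c), every squared norm of a state below is averaged over the disorder. The triangle inequality remains valid for these averaged norms.

\emph{Step 1: dwell time of the walk.} Let $\Pi_\ell$ project on layer $\ell$. We claim that
\begin{equation}
\sum_{n\in\mathbb Z}\|\Pi_\ell U^n\delta\|^2\le\tau\qquad\text{for every }\ell .
\label{dwell}
\end{equation}
The vectors $U^n\delta$ are orthonormal. Hence $\Psi_\theta=\sum_ne^{-in\theta}U^n\delta$ converges in $L^2(d\theta)$ on each site, and it solves $U\Psi_\theta=e^{i\theta}\Psi_\theta$. On the dots of layer $0$ it equals $\delta$. Let $a_x(\theta)$ and $b_x(\theta)$ be its amplitudes on the inputs and outputs of cluster $x$. By Eq.~\eqref{stat}, $|a_x|=|b_x|$, so $\sum_x|a_x|^2=1$ in every layer. For each arrangement, Parseval's identity shows that the sum in Eq.~\eqref{dwell} equals
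\[
1+\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{x\text{ in layer }\ell}|G_x(\theta)a_x(\theta)|^2 .
\]
In setting (a) there is one term, and Eq.~\eqref{sumrule} gives $1+N_x$. In setting (b) the bound is immediate. In setting (c), $|a_x|$ is independent of $V_x$. Indeed, for $\ell\ge1$ the amplitude $a_x$ depends only on layers $1,\dots,\ell-1$. For $\ell\le0$, the modulus $|a_x|=|b_x|$ depends only on layers $\ell+1,\dots,0$. The average is therefore at most $1+\int\overline{\|G\|^2}\,d\theta/2\pi\le1+\overline N$, by Eq.~\eqref{sumrule}.

\emph{Step 2: escape of the walk.} Let $\Pi_+$ project on the layers $\ell\le L$ and $\Pi_-$ on the layers $\ell\ge-L$, with $L\geq0$. Since $U$ never lowers the layer index and $U^\dagger$ never raises it,
\begin{equation}
\Pi_\pm U^{\pm1}=\Pi_\pm U^{\pm1}\Pi_\pm .
\label{causal}
\end{equation}
So $\|\Pi_\pm U^{\pm n}\delta\|$ is nonincreasing in $n$. For $n\ge1$, these vectors live in a fixed set of at most $L+1$ layers. Equation~\eqref{dwell} then gives
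\begin{equation}
\|\Pi_\pm U^{\pm n}\delta\|^2\le\frac1n\sum_{k=1}^n\|\Pi_\pm U^{\pm k}\delta\|^2\le\frac{\tau(L+1)}n .
\label{escape}
\end{equation}

\emph{Step 3: comparison of $e^{-isH}$ with the walk.} Fix $0<u<2$. We regard functions of $\theta$ as functions of $U=e^{i\theta}$. The spectral measure of $\delta$ is $d\theta/2\pi$, and the set $|2\sin\theta|\le u$ has measure $(2/\pi)\arcsin(u/2)<u/2$. We can thus choose smooth functions $0\le f_\pm\le1$, compactly supported in $\pm2\sin\theta>u$, such that $\|(1-f_+-f_-)\delta\|^2\le u/2$. Write
\[
e^{-isH}f_+=\sum_nc_nU^n,\qquad c_n=\int_0^{2\pi}\frac{d\theta}{2\pi}\,f_+(\theta)\,e^{-2is\cos\theta-in\theta}.
\]
Let $n_0=\lceil us\rceil$. For $n<n_0$, the derivative $2s\sin\theta-n$ of the phase is at least a constant times $s+|n|$ on the support of $f_+$. Its higher derivatives are $O(s)$. Two integrations by parts give $c_n=O[(s+|n|)^{-2}]$, so $\sum_{n<n_0}|c_n|=O(1/s)$. In operator norm, and uniformly in the arrangement,
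\[
e^{-isH}f_+=F\,U^{n_0}+O(1/s),\qquad F=\sum_{n\ge n_0}c_nU^{n-n_0},\qquad\|F\|\le1+O(1/s).
\]
The operator $F$ contains no negative power of $U$, so $\Pi_+F=\Pi_+F\Pi_+$ by Eq.~\eqref{causal}. With $L=\lfloor vs\rfloor$, Eq.~\eqref{escape} gives
\[
\limsup_{s\to\infty}\|\Pi_+e^{-isH}f_+\delta\|\le\limsup_{s\to\infty}\|\Pi_+U^{n_0}\delta\|\le\sqrt{\tau v/u}.
\]
The same bound holds for $\Pi_-$ and $f_-$, with $U^\dagger$ in place of $U$. The layers $|\ell|\le L$ lie in the ranges of both projections, so
\[
\limsup_{s\to\infty}\sqrt{P(v,s)}\le2\sqrt{\tau v/u}+\sqrt{u/2}.
\]
The choice $u=\sqrt{8\tau v}$ gives Eq.~\eqref{ballistic}. If this $u$ is at least $2$, the bound is trivial.

\emph{Step 4: arbitrary states.} The operator $U^k$ commutes with $H$ and changes the layer index by at most $|k|$. Equation~\eqref{ballistic} therefore holds for every vector of the basis~\eqref{netbasis}. Given $\Psi$ and $\eta>0$, choose $M$ basis labels such that the rest of the expansion of $\Psi$ has norm at most $\eta$. In setting (c), the labels can be chosen nonrandomly by dominated convergence. Each coefficient has modulus at most one, so
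\[
\limsup_{s\to\infty}\sqrt{P(v,s)}\le M(32\tau v)^{1/4}+\eta .
\]
Let $v\to0$ and then $\eta\to0$. \hfill$\square$

\section*{F. The disorder cannot be removed locally: proof of (IV)}

\emph{Periodic lattices.} The operator $U^n+U^{-n}$ is a polynomial $f(H)$. Let $\chi_\Lambda$ project on a cube $\Lambda$ of $L^d$ cells, and put $w_x=2\,{\rm Re}\tr D_x^n/(N_x+d)$. By Eq.~\eqref{moments}, the ratio
\[
w_\Lambda=\tr[\chi_\Lambda f(H)]/\tr\chi_\Lambda
\]
is a weighted average of the $w_x$ in $\Lambda$. By assumption, there are numbers $\alpha<\beta$ such that $w_x\le\alpha$ and $w_x\ge\beta$ both have positive probability. By independence, almost surely there exist, for every $L$, a cube with $w_\Lambda\le\alpha$ and a cube with $w_\Lambda\ge\beta$.

Suppose that $H'=WHW^\dagger$ is periodic after an allowed relabeling, where $W$ has finite range. The operator $W^\dagger\chi_\Lambda W-\chi_\Lambda$ is supported within a fixed distance of the boundary of $\Lambda$. It has norm at most one and rank $O(L^{d-1})$. Hence $\tr[\chi_\Lambda f(H)]=\tr[\chi_\Lambda f(H')]+O(L^{d-1})$. The diagonal of $f(H')$ is periodic, and only $O(L^{d-1})$ of its unit cells are cut by the boundary of $\Lambda$. It follows that $w_\Lambda=c+O(1/L)$ for a constant $c$, uniformly in the position of the cube. This contradicts $\alpha<\beta$.

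In the Haar ensembles with $N=1$, $D_x$ is a single matrix element. It satisfies $|D_x|<1$ almost surely, and its real part is not constant. The argument thus applies with $n=1$.

\emph{Lattices of lower dimension.} Let $\delta'$ be a dot that can be reached from the dot $\delta$ by a directed path through $k$ clusters. In the expansion of $H^k=(U+U^\dagger)^k$, only $U^k$ advances by $k$ layers. Hence $\langle\delta'|H^k|\delta\rangle$ is a sum, over directed paths, of products of entries of the $A_x$. This is a real-analytic function on a finite product of connected groups. It is not identically zero, because signed permutation matrices can route all the amplitude along one path. So it is almost surely nonzero, simultaneously for all such pairs of dots. The supports of $H^k\delta$ with $k\le n$ therefore cover at least a constant times $n^d$ sites.

Suppose that $n$ hops of $H'=WHW^\dagger$ reach only $O(n^{d'})$ sites. The vector $W\delta$ has finite support, and $W^\dagger$ enlarges a support by at most a constant factor. The vectors $H^k\delta=W^\dagger H'^{\,k}W\delta$ with $k\le n$ then cover only $O(n^{d'})$ sites. Hence $d'\ge d$. \hfill$\square$

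\emph{Transverse spreading.} For a cluster in a layer $\ell\ge1$, the input $a_x(\theta)$ of Sec.~E is independent of $V_x$. The Haar measure is invariant under permutations of the outputs, combined with a sign change if needed. Since $|b_x|=|a_x|$, each output receives on average the fraction $1/d$ of the incoming intensity. The mean intensity is therefore the distribution of a random walk with equally likely steps $\hat e_1,\dots,\hat e_d$, as stated in the main text.

\end{document}
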